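\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\J{{\mathcal J}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\Mbar{{\overline{\M}}}
\def\Jbar{{\overline{\J}}}
\def\G{{\Gamma}}
\def\w{{\omega}}
\def\e{{\epsilon}}
\def\sS{{\mathsf S}}
\def\sP{{\mathsf P}}
\def\sZ{{\mathsf Z}}
\def\bil#1#2{\langle #1,#2 \rangle}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\CH{\operatorname{CH}}
\newcommand\Pic{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Morita's Formulas in All Degrees]{Morita's Formulas in All Degrees on the Moduli Space of Stable Curves}
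\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 14H10; Secondary 14C17, 32U40}

\maketitle

\section{Introduction}

Morita \cite{morita:jac,morita:tani} determined the cohomology classes of three natural 2-forms on moduli spaces of smooth curves. Hain and Reed \cite{hr:morita} recast his formulas in terms of normal functions and proved them geometrically. Here we extend these formulas to all degrees and to the whole Deligne--Mumford compactification. We show that every closed invariant form, pulled back along the Abel--Jacobi and Ceresa normal functions, extends as a closed current. Its class is tautological and is computed by a sum over stable graphs.

Throughout, $g\ge 1$ and $2g-2+n>0$. Moduli spaces are regarded as orbifolds, and cohomology and Chow groups have real coefficients. We write $\cC_g^n$ for the $n$th fiber power of the universal curve over $\M_g$, $\E$ for the Hodge bundle, and $\lambda$ for $c_1(\E)$. On $\Mbar_{g,n}$ we also have the cotangent classes $\psi_i$ and the class $\kappa_1=\pi_\ast (K_{\log}^2)$, where $K_{\log}=K+\sum x_i$. A form $\alpha$ on $\M_{g,n}$ will be said to {\it extend} if it is locally integrable on $\Mbar_{g,n}$ and defines a closed current there. The class of this current is denoted by $[\alpha]$.

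Let $H$ be the first real homology of the curve and set $L=\Lambda^3H$. The universal jacobian $\J$ carries the parallel 2-form $\phi$ given by the intersection pairing. The Ceresa cycle $C-C^-$ defines a section $\nu$ of the torus bundle $\J(L/H)$ over $\M_g$. Let $\phi_{L/H}$ be the pullback along $\nu$ of the parallel 2-form, normalized as in \cite{hr:morita}. For us these symbols denote forms rather than classes. They are semipositive of type $(1,1)$ \cite[\S13]{hain}.

A {\it weight} is a tuple $a=(a_0,\dots,a_n)$ of vectors in a Euclidean space $\R^s$ with $a_1+\dots+a_n=(2g-2+n)a_0$. It is {\it scalar} if $s=1$. An integral scalar weight defines a line bundle $\L_a=\O(\sum_{i\ge1} a_ix_i-a_0K_{\log})$ of degree zero, and hence a map $F_a:\M_{g,n}\to\J$. The form $\phi_a=F_a^\ast\phi$ is quadratic in $a$, so it makes sense for real scalar weights. For a general weight we define $\phi_a$ by summing over the $s$ coordinates. Set
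$$
\eta_a=\tfrac12\big(|a_1|^2\psi_1+\dots+|a_n|^2\psi_n-|a_0|^2\kappa_1\big).
$$
In this notation, and with real coefficients, Theorems 1, 4 and 7 of \cite{hr:morita} read as follows.

\begin{theorem}[Morita]
\label{morita}
Suppose that $g\ge2$. The form $\phi_a$ represents $\eta_a$ on $\cC_g^1$ when $a=(1,2g-1)$, and on $\cC_g^2\subset\Mbar_{g,2}$ when $a=(0,1,-1)$. The form $2\phi_{L/H}$ represents $(8g+4)\lambda$ on $\M_g$.
\end{theorem}

This has been generalized in two directions. Kawazumi and Morita \cite{km} treated all degrees, but for smooth curves only. Hain and Reed \cite{hr:arakelov} and Hain \cite{hain} found the boundary terms in degree two. These also determine the powers of the 2-forms over curves of compact type, where the forms remain smooth. Beyond compact type the forms are singular, as the height jump shows \cite{hain,bp,djs}, and the class of a power is no longer the power of the class. Burgos Gil, Kramer and K\"uhn \cite{bkk} computed this defect on the universal elliptic curve. The general theory of \cite{bbhj,yz} interprets top degree integrals as limits of intersection numbers on infinitely many blow-ups. We give a finite formula on $\Mbar_{g,n}$ itself, valid in every degree.

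Let $\G$ be a stable graph with edge set $E$, and orient its edges. For a vertex $v$ of genus $g_v$ and valence $n_v$ (counting legs), set
$$
d_v=\sum_{i\text{ at }v}a_i-(2g_v-2+n_v)a_0.
$$
A {\it flow} is a 1-chain $w\in(\R^s)^E$ with boundary $(d_v)$. For edge lengths $\ell\in\R_+^E$, where $\R_+=[0,\infty)$, put
$$
f_a(\ell)=\tfrac12\min_{\text{flows }w}\ \sum_e\ell_e|w_e|^2 .
$$
When $g\ge3$, let $f_\nu(\ell)$ be $8g+4$ times Zhang's $\lambda$-invariant \cite{zhang} of the metric graph obtained by forgetting the legs and stabilizing. This is a rational function of $\ell$, written out in (\ref{cinkir}) below. To a function $f$ on $\R_+^E$ we attach convex sets $P_S$, for $S\subseteq E$, and a function $\chi$:
\begin{equation}
\label{chi}
\begin{gathered}
P_S=\{m\in\R_+^E:\bil m\ell\ge f(\ell)\text{ for all $\ell\in\R_+^E$ supported in }S\},\\
\chi=\sum_{S\subseteq E}(-1)^{|E-S|}\,\mathbf 1_{P_S}.
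\end{gathered}
\end{equation}
For example, if $f=f_a$, then $m\in P_S$ exactly when some flow has $|w_e|^2\le2m_e$ for all $e\in S$. Denote the gluing map of $\G$ by $\xi_\G$, and the sum of the two cotangent classes at the edge $e$ by $\Psi_e$.

\begin{theorem}
\label{main}
Let $a$ be a weight and let $b\ge0$, with $b=0$ if $g\le2$. Set $\w=\phi_a+2b\,\phi_{L/H}$. For each stable graph $\G$, the function $\chi_\G$ attached to $f_a+bf_\nu$ has bounded support. Every power of $\w$ extends, and in $H^\bullet(\Mbar_{g,n})$
$$
\sum_{k\ge0}\frac{[\w^k]}{k!}
=e^{\eta_a+(8g+4)b\lambda}\sum_\G\frac1{|\Aut\G|}\,
\xi_{\G\ast}\int_{\R_+^E}\chi_\G(m)\exp\Big(\sum_e m_e\Psi_e\Big)\,dm .
$$
\end{theorem}

The degree two part consists of Theorem~\ref{morita} and the boundary terms of \cite{hr:arakelov,hain}. The first new case is the following.

\begin{corollary}
\label{square}
We have
$$
[\w^2]=[\w]^2-\frac13\sum_\G\Big(\frac{|d_v|^2}2+4b\,g_vg_{v'}\Big)^2\frac{\xi_{\G\ast}1}{|\Aut\G|},
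$$
where $\G$ runs over the stable graphs consisting of two vertices $v,v'$ joined by two edges.
\end{corollary}

Most of the forms considered by Kawazumi and Morita are not polynomials in 2-forms. To include them, suppose that $g\ge2$ and set $V=L/H\oplus H^n$. The torus bundle $\J(V)$ is a quotient of the homogeneous space
$$
\cD=(Sp_g(\R)\ltimes V)/U(g).
$$
The normal functions $\nu$ and $(2g-2)x_i-K$ define a map $\mu:\M_{g,n}\to\J(V)$. Write $\pi_\ast$ both for integration over the fibers of $\cC_g^{n+r}\to\cC_g^n$ and for pushforward along $\Mbar_{g,n+r}\to\Mbar_{g,n}$.

\begin{theorem}
\label{all}
Suppose that $g\ge2$. For every closed invariant form $\alpha$ on $\cD$, the form $\mu^\ast\alpha$ extends and its class lies in the tautological ring of $\Mbar_{g,n}$. More precisely, modulo a form whose current is exact, $\mu^\ast\alpha$ is a linear combination of forms $c\wedge\pi_\ast\phi_a^k$. Here $c$ is a polynomial in the Chern forms of the Hodge metric and $a$ is a weight for $n+r$ points. Every such form extends, and
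$$
[c\wedge\pi_\ast\phi_a^k]=c(\E)\cdot\pi_\ast[\phi_a^k],
$$
with $[\phi_a^k]$ given by Theorem~\ref{main}.
\end{theorem}

The forms $\pi_\ast\phi_a^k$ span the tautological forms of de Jong and van der Lugt, by \cite[Theorems A and B]{djl}. These include the Chern forms of the Arakelov metrics and all fiber integrals of their products. So Theorem~\ref{all} also computes the class of every tautological form. The passage to stable curves is proposed as a direction for further work in \cite{djl}.

For scalar weights the integrals in Theorem~\ref{main} can be evaluated. Let $\sP^k(a)$ be the codimension $k$ part of Pixton's class, recalled in Section~\ref{proof_pixton}. It is normalized so that $\sP^g(a)$ is the double ramification cycle \cite{jppz,bhpss}.

\begin{theorem}
\label{pixton}
For every integral scalar weight $a$ and all $k\ge0$, the class $[\phi_a^k]$ is rational and
$$
[\phi_a^k]/k!=\lim_{N\to\infty}N^{-2k}\,\sP^k(Na).
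$$
\end{theorem}

The limit is the top degree part of Pixton's polynomial, which Bae, Molcho and Pixton \cite{bmp} relate to the Fourier transform. Hain \cite{hain} showed that $\phi_a^g/g!$ represents the double ramification cycle over curves of compact type. On $\Mbar_{g,n}$ it represents exactly the top degree part of this cycle.

Morita \cite{morita:jac} and Randal-Williams \cite{rw} obtained tautological relations for smooth curves from the identity $\phi^{g+1}=0$. Theorem~\ref{main} extends them explicitly to $H^\bullet(\Mbar_{g,n})$. The extended relations hold even modulo rational equivalence. Let $\sZ(a,b)\in\CH^\bullet(\Mbar_{g,n})$ be the right hand side in Theorem~\ref{main}.

\begin{theorem}
\label{chow}
If one of the $s$ coordinates of the weight $a$ is multiplied by $t$, then $\sZ(a,b)$ is a polynomial of degree at most $2g$ in $t$. In particular, $\sZ(a,0)$ vanishes in codimension greater than $sg$.
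\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{main} is deduced from Proposition~\ref{chern-weil}. This applies equally to any generically smooth family of stable curves over a projective manifold whose discriminant has normal crossings, and to any smooth toroidal model of $\Mbar_{g,n}$.
\item The coefficients in Theorem~\ref{main} are signed sums of integrals of monomials over bounded semialgebraic sets. We do not evaluate them in general, and we do not claim that they are always rational.
\item The integral over a Newton region goes back to Aluffi's formula for Segre classes of monomial schemes \cite{aluffi}. The idea of approximating singular metrics on blow-ups is taken from \cite{bkk,bbhj,yz}. The last formula of Theorem~\ref{morita} is used in the proof and is not reproved.
\end{enumerate}
\end{remark}

\section{Newton Regions}
\label{newton}

In this section and the next, $X$ is a smooth, proper, connected Deligne--Mumford stack over $\C$, $D$ is a divisor with normal crossings, and $U=X-D$. Let $E(p)$ be the set of branches of $D$ at $p$, and write $|\ell|=\sum\ell_e$.

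An {\it admissible function} $f$, with constant $M\in\Z_{>0}$, is a family of concave functions $f_p$ on $\R_+^{E(p)}$, homogeneous of degree one and invariant under the automorphisms of $p$. We require that $f_{p'}$ be the restriction of $f_p$ to the face $E(p')$ when $p'$ is near $p$, and that
\begin{equation}
\label{lip}
0\le f_p(\ell+\ell')-f_p(\ell)\le M|\ell'|\qquad(\ell,\ell'\in\R_+^{E(p)}).
\end{equation}
We usually omit $p$. Define $P_S$ and $\chi=\chi_f$ by (\ref{chi}), and put $P=P_E$. For $y_e>0$ set
$$
\Lambda_f(y)=\prod_{e\in E}y_e\int_Pe^{-\bil my}\,dm .
$$

\begin{lemma}
\label{convex}
Let $f$ be admissible with constant $M$.
\begin{enumerate}
\item[(i)] The function $\chi_f$ is supported in $[0,M]^E$, and
$$
\Lambda_f(y)=\sum_{S\subseteq E}\ \prod_{e\in S}y_e\int_{\R_+^S}\chi_{f|S}(m)\,e^{-\bil my}\,dm .
$$
In particular, $\Lambda_f$ is an entire function.
\item[(ii)] If admissible functions $f_j$ with constant $M$ converge pointwise to $f$, then $\chi_{f_j}\to\chi_f$ in $L^1$.
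\item[(iii)] Let $A_N=P\cap\frac1N\Z^E\cap[0,M]^E$ and $f_N(\ell)=\min_{m\in A_N}\bil m\ell$. Then $f_N$ is admissible with constant $M$, and $f\le f_N\le f+|\ell|/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m_e\ge M$, then by (\ref{lip}) we have $m\in P_S$ if and only if $m\in P_{S\cup\{e\}}$. So the terms of $\chi_f(m)$ cancel in pairs. M\"obius inversion gives $\mathbf 1_P(m)=\sum_S\chi_{f|S}(m|_S)$, and (i) follows.

In (ii), for each $\e>0$ we have $|f_j-f|\le\e|\ell|$ for large $j$, by equicontinuity. Translation by $(\e,\dots,\e)$ then carries each of $P_S(f)$, $P_S(f_j)$ into the other. This suffices, since the boundary of a convex set has measure zero.

By convex duality, $f(\ell)=\inf_{m\in P}\bil m\ell$. The set $P$ is preserved by increasing a coordinate and, by the first sentence of the proof, by truncating a coordinate at $M$. This gives the inequalities in (iii). For the same reason, a point of the set $A_N$ of a face becomes a point of $A_N$ when its missing coordinates are set equal to $M$. So $f_N$ is compatible with faces.
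\end{proof}

Consider the smooth stack of points of $X$ with an ordered $r$-tuple of distinct branches of $D$. On each of its components $Z$, the function $f$ gives a function on $\R_+^r$, and hence a function $\chi_Z$. Let $y_1,\dots,y_r$ be the Chern classes of the normal bundles of the branches, and let $\xi_Z:Z\to X$ be the natural map. Define
$$
\sS(f)=\sum_{r\ge0}\frac1{r!}\sum_Z\xi_{Z\ast}\int_{\R_+^r}\chi_Z(m)\,e^{-\bil my}\,dm\in\CH^\bullet(X).
$$
These classes lie in a fixed finite dimensional subspace, and are continuous in $f$ in the sense of Lemma~\ref{convex}(ii). On $\Mbar_{g,n}$ we have $y_e=-\Psi_e$, so $\sS(f)$ is the sum over graphs in Theorem~\ref{main}.

If $f$ is piecewise linear with rational slopes, it is linear on the cones of a smooth subdivision. It then defines a boundary $\Q$-divisor $D_f$ on the corresponding toroidal modification $h:Y\to X$. The next result is a form of the theorem of \cite{aluffi} that allows $D$ to cross itself.

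\begin{proposition}
\label{segre}
If $f$ is admissible and piecewise linear with rational slopes, then $h_\ast e^{-D_f}=\sS(f)$.
\end{proposition}

\begin{proof}
The pair $(X,D)$ has a smooth morphism to its Artin fan, which is covered by \'etale charts $[\mathbb A^E/\mathbb G_m^E]$. Both classes are pulled back from the Artin fan, and both constructions commute with restriction to charts. Restriction to the charts identifies the Chow ring of the Artin fan with the ring of piecewise polynomials \cite[\S5]{mps}. So we may compute in the equivariant Chow ring of $\mathbb A^E$, the polynomial ring in the $y_e$.

There $\sS(f)$ is the power series $\Lambda_f(y)$, by Lemma~\ref{convex}(i). By localization,
$$
h_\ast e^{-D_f}=\prod_e y_e\sum_\sigma\frac{e^{-\bil{m_\sigma}y}}{\prod_j\bil{u_{\sigma,j}}y}.
$$
Here $\sigma$ runs over the maximal cones of the subdivision, $f=\bil{m_\sigma}{\cdot\,}$ on $\sigma$, and $(u_{\sigma,j})$ is the basis dual to the generators of $\sigma$. By Brion's formula for exponential integrals over polyhedra \cite{barvinok}, the sum equals $\int_Pe^{-\bil my}dm$.
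\end{proof}

The proof shows that, for any admissible $f$, $\sS(f)$ is the class of the piecewise power series $\Lambda_f$. Adding a linear function to $f$ translates $P$. Hence
\begin{equation}
\label{translate}
\sS(f+f')=e^{-D_{f'}}\,\sS(f)
\end{equation}
when $f'$ is admissible and linear on each orthant.

\section{Some Estimates for Currents}

We normalize $dd^c=\frac i{2\pi}\partial\bar\partial$. In a chart of $X$, choose equations $q_e$ for the branches of $D$ with $|q_e|<1$, and put $\ell_e=-\log|q_e|^2$. Let $f$ be admissible. A $(1,1)$-form $\w$ on $U$ has {\it type $(\eta,f)$} if $\w=\tilde\eta+dd^cu$, where $\tilde\eta$ is a smooth closed $(1,1)$-form on $X$ of class $\eta$, and $u$ is a smooth function on $U$ such that, locally on $X$,
\begin{equation}
\label{type}
|u+f(\ell)|\le\e|\ell|+O(1)\quad\text{for every }\e>0.
\end{equation}
The bounded term may depend on $\e$. Types are additive. By (\ref{lip}), they pull back along any morphism of pairs that maps the open part to the open part, since each $q_e$ pulls back to a monomial times a unit.

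\begin{proposition}
\label{chern-weil}
Let $\w$ be a semipositive form of type $(\eta,f)$. Then each $\w^k$ defines a closed current on $X$, and
$$
\sum_k[\w^k]/k!=e^\eta\,\sS(f)\in H^\bullet(X).
$$
Suppose that $\alpha$ is a form on $U$ such that $\alpha$ and $d\alpha$ are bounded with respect to the sum of $\w$ and a hermitian form on $X$. Then both are integrable, and the current of $d\alpha$ is the exterior derivative of the current of $\alpha$.
\end{proposition}

We need a lemma. In it, $X$ is a projective manifold of dimension $d$ with K\"ahler form $\w_0$, and $D$ may be any effective divisor. Choose a smooth metric on $\O(D)$ with $\rho=-\log\|1_D\|^2\ge1$. Fix a smooth nonincreasing function $\sigma$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $\sigma_T=\sigma(\rho/T)$ has compact support in $U$.

\begin{lemma}
\label{cutoff}
Suppose that $\Omega=\theta+dd^cv\ge\w_0$ on $U$, where $\theta\le A\w_0$ is a smooth closed $(1,1)$-form on $X$, and $v$ is smooth on $U$ with $|v|\le A\rho+O(1)$. There is a constant $C$, depending only on $A$ and the fixed data, with the following properties.
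\begin{enumerate}
\item[(i)] $\int_U\Omega^d\le C$.
\item[(ii)] If $\alpha$ and $d\alpha$ are bounded with respect to $\Omega$, they satisfy the last assertion of Proposition~\ref{chern-weil}.
\item[(iii)] If $R$ is a closed $(d-1,d-1)$-form on $U$ with $|R|_\Omega\le1$, and $u$ is smooth on $U$ with $|u|\le\e\rho+O(1)$, then
$$
\limsup_{T\to\infty}\Big|\int\sigma_T\,dd^cu\wedge R\,\Big|\le C\e .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $\gamma$ on $\R_+$ that vanishes on $[3,\infty)$ and satisfies $\gamma''\ge|\sigma''|+(\sigma')^2$. Set
$$
\Xi_T=C_0\w_0+dd^c\big(T\gamma(\rho/T)\big)
=C_0\w_0+\gamma'\,dd^c\rho+T^{-1}\gamma''\,d\rho\wedge d^c\rho .
$$
The form $dd^c\rho$ extends smoothly to $X$. So, for a constant $C_0$ independent of $T$,
\begin{equation}
\label{xi}
\pm T\,dd^c\sigma_T\le\Xi_T\quad\text{and}\quad T\,d\sigma_T\wedge d^c\sigma_T\le\Xi_T .
\end{equation}
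Let $S=\Omega^j\wedge\w_0^{d-1-j}$ and suppose that $I=\int_U\w_0\wedge S$ is finite. Since $\gamma(\rho/T)$ has compact support in $U$, Stokes' theorem gives $\int\Xi_T\wedge S=C_0I$. On the support of $\sigma_T$ we have $|v|\le2AT+O(1)$. Therefore
$$
\int\sigma_T\,\Omega\wedge S\le AI+\int v\,dd^c\sigma_T\wedge S\le\big(A+2AC_0+O(1/T)\big)I .
$$
Letting $T\to\infty$ and using induction on $j$, we bound all the integrals $\int\Omega^j\wedge\w_0^{d-j}$. This proves (i). Taking $j=d-1$ and using (\ref{xi}) again, we obtain
\begin{equation}
\label{decay}
\int\big(|dd^c\sigma_T|_\Omega+|d\sigma_T|^2_\Omega\big)\,\Omega^d\le C/T .
\end{equation}
The integral in (iii) equals $\int u\,dd^c\sigma_T\wedge R$, so (iii) follows from (\ref{decay}).

Every smooth form $\beta$ on $X$ is bounded with respect to $\Omega$. So (i) gives the integrability in (ii). By (i), (\ref{decay}) and the Cauchy--Schwarz inequality, $\int d\sigma_T\wedge\alpha\wedge\beta\to0$. Hence $\int_Ud(\alpha\wedge\beta)=0$, which proves (ii).
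\end{proof}

\begin{proof}[Proof of Proposition~\ref{chern-weil}]
We first construct forms with algebraic singularities that approximate $\w$. Fix a hermitian form $\w_1$ on $X$. Choose finitely many charts $B_i$, in which the isotropy group permutes the functions $|q_e|$, and invariant open sets $B_i'\Subset B_i''\Subset B_i$ such that the $B_i'$ cover $X$. With $A_N$ as in Lemma~\ref{convex}, define plurisubharmonic functions on the $B_i$ by
$$
u_{i,N}=\frac1N\log\sum_{m\in A_N}\prod_e|q_e|^{2Nm_e}.
$$
Since $|A_N|\le(NM+1)^{|E|}$, we have $0\le u_{i,N}+f_N(\ell)\le M|E|$. All the $f_N$ are admissible with constant $M$. So $|u_{i,N}-u_{j,N}|\le C_1$ on $B_i''\cap B_j''\cap U$, with $C_1$ independent of $N$.

Choose smooth invariant functions $\tau_i\le0$ that vanish on $B_i'$ and are less than $-C_1-3$ near $\partial B_i''$. Let $u_N$ be the regularized maximum \cite[I.5.18]{demailly}, with parameters $1$, of the functions $u_{i,N}+\tau_i$ on the $B''_i$. A function does not contribute near the boundary of its domain, so $u_N$ is smooth on $U$. It equals $-f_N(\ell)+O(1)$, and
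$$
\w_N:=\tilde\eta+dd^cu_N\ge-C_2\w_1
$$
with $C_2$ independent of $N$.

Let $h:Y\to X$ be a smooth toroidal modification adapted to $f_N$, and let $t$ be a local equation of $ND_{f_N}$. Each $u_{i,N}-\frac1N\log|t|^2$ is smooth on $Y$. So is $u_N-\frac1N\log|t|^2$, because the regularized maximum commutes with adding a function to all its arguments. Thus $\w_N$ extends to a smooth form on $Y$, of class $h^\ast\eta-D_{f_N}$ by the Poincar\'e--Lelong formula. Proposition~\ref{segre} and Lemma~\ref{convex} now give
$$
\sum_k[\w_N^k]/k!=e^\eta\,\sS(f_N)\longrightarrow e^\eta\,\sS(f).
$$

For the remaining assertions, pull everything back to a projective manifold with a generically finite surjection to $X$. Pushing forward recovers the original currents, multiplied by the degree. Note that $\rho=|\ell|+O(1)$. Lemma~\ref{cutoff}(ii), for $\Omega=\w+\w_0$, proves the assertion about $\alpha$ and shows that $\w^k$ defines a closed current.

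For a large constant $C_3$ independent of $N$, the form $\Omega_N=\w+\w_N+C_3\w_0$ dominates $\w_0$, $\w$ and $\pm\w_N$. It satisfies the hypothesis of Lemma~\ref{cutoff} with $A$ independent of $N$. Let $\beta$ be a smooth closed $(d-k,d-k)$-form. Then
$$
(\w^k-\w_N^k)\wedge\beta=dd^c(u-u_N)\wedge R_N,\qquad
R_N=\sum_{i+j=k-1}\w^i\wedge\w_N^j\wedge\beta .
$$
The norm $|R_N|_{\Omega_N}$ is bounded independently of $N$, and $|u-u_N|\le2\rho/N+O(1)$. By Lemma~\ref{cutoff}(iii), $\int(\w^k-\w_N^k)\wedge\beta=O(1/N)$. The Hodge decomposition and Poincar\'e duality give $[\w_N^k]\to[\w^k]$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Proposition~\ref{chern-weil}, we only have to find the types of $\phi_a$ and $\phi_{L/H}$. The asymptotic formula for $\phi_a$ is essentially known \cite{abbf,bhj}. We include a short proof.

\begin{proposition}
\label{abel}
The function $f_a$ is admissible, and $\phi_a$ has type $(\eta_a,f_a)$.
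\end{proposition}

\begin{proof}
Removing directed cycles from a scalar flow does not increase any $|w_e|$, and a flow without directed cycles has $|w_e|\le\sum_v|d_v|$. So the minimum defining $f_a$ may be taken over a compact set. This gives concavity and (\ref{lip}). Flows on a contraction of $\G$ lift to $\G$, which gives compatibility with faces.

Since $\phi_a$, $\eta_a$ and $f_a$ are quadratic in $a$, we may suppose that $a$ is scalar and integral. Then $2\phi_a$ is the Chern form of the Deligne pairing $\bil{\L_a}{\L_a}^{-1}$, metrized using a fiberwise flat metric on $\L_a$ (see \cite[\S4]{djl}). This line bundle is defined on $\Mbar_{g,n}$ and has class $2\eta_a$.

Near a stable curve, the universal curve is the union of necks $\{z_ez_e'=q_e,\ |z_e|,|z_e'|\le1\}$ and a smooth family of compact bordered surfaces. Choose a smooth metric on $\L_a$ whose Chern form $c$ vanishes near the necks. Its Deligne metric is continuous across the boundary, as one sees by using sections whose divisors avoid the necks. On a smooth fiber, the flat metric is obtained by multiplying the squared norm by $e^{-v}$, where $dd^cv=-c$. This multiplies the squared Deligne norm by $e^{-\mathcal E}$, where $\mathcal E=\int dv\wedge d^cv$. So the potential of $\phi_a$ is $u=-\mathcal E/2+O(1)$.

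The form $d^cv$ is orthogonal to the closed 1-forms. Therefore $\mathcal E$ is the minimum of $4\pi\int\beta\wedge{\ast\beta}$ over the real 1-forms $\beta$ on the fiber with $d\beta=-c$. The periods $w_e$ of such a form around the suitably oriented necks are a flow, by Stokes' theorem. By the Cauchy--Schwarz inequality, the neck $e$ contributes at least $\ell_ew_e^2$, with equality for $\beta=w_e\,d\arg(z_e)/2\pi$. So $\mathcal E\ge2f_a(\ell)$.

Conversely, take a minimizing flow and define $\beta$ by this formula near the necks. The flow condition allows us to extend $\beta$ over the bordered surfaces with $d\beta=-c$. The extension can be taken uniformly bounded, since $w$ is bounded and these surfaces do not degenerate. So $\mathcal E\le2f_a(\ell)+O(1)$.
\end{proof}

Suppose now that $g\ge2$. Let $\dot x_i$ be the derivative of $x_i-K/(2g-2)$ with respect to the flat structure of $\J$. It is an $H$-valued 1-form on $\cC_g^n$. Using the intersection pairing, set $\phi_{ij}=\frac12(\dot x_i,\dot x_j)=\phi_{ji}$. Then
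$$
\phi_a=\sum_{i,j\ge1}\bil{a_i-a_0}{a_j-a_0}\,\phi_{ij}.
$$
So the $\phi_{ij}$ have the same span as the $\phi_a$ with $a$ scalar and integral. The next lemma is a version for forms of the graph description in \cite{morita:tani,km}.

\begin{lemma}
\label{graphs}
Let $\alpha\in(\Lambda^\bullet V^\ast)^{Sp_g}$, regarded as a parallel form on $\J(V)$. Then $\mu^\ast\alpha$ is a linear combination of forms
$$
\pi_\ast\prod_{\{i,j\}\text{ an edge of }G}\phi_{ij},
$$
where $G$ is a graph with vertices $1,\dots,n+r$, of which the last $r$ are trivalent. For $\phi_{L/H}$, only graphs with $n=0$, $r=2$ occur.
\end{lemma}

\begin{proof}
Locally on $\M_g$, imbed $C$ in its jacobian by $x\mapsto x-K/(2g-2)$. Modulo $H$, the value of $\nu$ is given by integrating translation invariant 3-forms over a chain bounded by $C-C^-$. In a flat trivialization these forms are constant. The derivative of such an integral is thus the fiber integral of the form over $C-C^-$, which is twice its fiber integral over $C$. Hence
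$$
\dot\nu=\pm\tfrac13\,\pi_\ast(\dot x\wedge\dot x\wedge\dot x)\bmod H,
$$
the sign depending on orientation conventions. Pull $\alpha$ back to $L\oplus H^n$. By the first fundamental theorem of invariant theory, it is a linear combination of complete contractions by the intersection pairing. Substitute $\dot\nu$ and the $\dot x_i$ in a contraction with $r$ factors $L$. Writing the product of the $r$ fiber integrals as one integral over $C^r$ gives the stated form.
\end{proof}

Let $\G$ be a stable graph without legs. Let $R(v,v')$ be the effective resistance between two vertices when the edges have resistances $\ell_e$. Write $e^\pm$ for the ends of $e$, put $K_v=2g_v-2+n_v$, and fix a vertex $o$. Cinkir's formulas \cite{cinkir} for Zhang's invariant and the tau constant give
\begin{multline}
\label{cinkir}
f_\nu(\ell)=\frac{g+1}2|\ell|+\frac12\sum_{v,v'}K_vK_{v'}R(v,v')\\
+\frac{g-1}2\sum_e\frac{\big(\ell_e-R(e^+,e^-)\big)^2+3\big(R(o,e^+)-R(o,e^-)\big)^2}{\ell_e}.
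\end{multline}

\begin{proposition}
\label{ceresa}
For $g\ge3$, the function $f_\nu$ is admissible on $\Mbar_g$, and $2\phi_{L/H}$ has type $((8g+4)\lambda,f_\nu)$.
\end{proposition}

\begin{proof}
The partial derivatives of $R(v,v')$ are squares of currents in a unit flow, so they lie in $[0,1]$. The two expressions that are squared in (\ref{cinkir}) are at most $\ell_e$ in absolute value. So $f_\nu$ has bounded partial derivatives and is compatible with the contraction of edges. It is clearly nonnegative.

By \cite{hr:arakelov}, $2\phi_{L/H}$ is the Chern form of the biextension metric on $(\det\E)^{8g+4}$ over $\M_g$. Comparing with a smooth metric over $\Mbar_g$, we write $2\phi_{L/H}=(8g+4)\tilde\lambda+dd^cu$. We use two results from the literature.

(a) Consider a stable curve over a disk, smooth away from $t=0$, whose nodes have thicknesses $n_e$. Then $u=f_\nu((n_e))\log|t|^2+O(1)$. This is \cite[Theorem C]{djs}, together with the identification, recalled in the introduction of \cite{djs}, of the Hain--Reed invariant with $8g+4$ times Zhang's archimedean invariant.

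(b) The invariant metric on a symmetric, rigidified, relatively ample line bundle on an abelian scheme over a number field variety comes from a nef adelic line bundle \cite[\S6.1]{yz}. Deligne pairings of integrable adelic line bundles along projective flat morphisms are adelic \cite[\S4.1]{yz}. By definition, the metric of an adelic line bundle has the following property. For each $\e>0$, its logarithm differs from that of a continuous metric on an extension of the $\Q$-line bundle to some compactification by at most $\e$ times a fixed Green function of the boundary.

The adelic approach to the Ceresa cycle is that of Gao and Zhang \cite{gz}. By Lemma~\ref{graphs}, $2\phi_{L/H}$ is a linear combination of forms $\pi_\ast(\phi_a\wedge\phi_{a'}\wedge\phi_{a''})$ with integral scalar weights. Each is the Chern form of a Deligne pairing along $\cC_g^2\to\M_g$, to which (b) applies after adding a level structure. The underlying $\Q$-line bundles are powers of $\det\E$, since $\Pic\M_g\otimes\Q=\Q\lambda$. So $2\phi_{L/H}=c\tilde\lambda+dd^cu'$, where $u'$ is a linear combination of potentials of adelic metrics. Theorem~\ref{morita} gives $c=8g+4$. Then $u-u'$ is pluriharmonic on $\M_g$. It is constant, because $H^1(\M_g)=0$ and holomorphic functions on $\M_g$ are constant for $g\ge3$.

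Fix $\e>0$. By (b) and resolution of singularities, there is a projective manifold $X'$ with a generically finite surjection to $\Mbar_g$, on which the preimage of the boundary has normal crossings and, locally,
$$
|u+\bil m{\ell'}|\le\e|\ell|+O(1).
$$
Here $m$ is a constant vector and $\ell'_j=-\log|q'_j|^2$ for boundary coordinates $q'_j$ on $X'$. We have $\ell=A\ell'+O(1)$ for a matrix $A$ of nonnegative integers. Apply (a) to the arcs $q_j'=t^{n_j}$. This gives $|f_\nu(An)-\bil mn|\le\e|An|$ for positive integral vectors $n$, and so, by homogeneity and continuity, for all $n\ge0$. Therefore $|u+f_\nu(\ell)|\le2\e|\ell|+O(1)$ locally on $X'$. As $X'$ is compact, (\ref{type}) follows.

Finally, average a local plurisubharmonic potential of $2\phi_{L/H}$ over the arguments of the $q_e$, keeping the other coordinates fixed. The result is a convex function $G(\ell)$, and $G(t\ell)/t\to-f_\nu(\ell)$ as $t\to\infty$ by (\ref{type}). So $f_\nu$ is concave. Being also homogeneous and nonnegative, it is nondecreasing.
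\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pull Proposition~\ref{ceresa} back to $\Mbar_{g,n}$ and combine it with Proposition~\ref{abel}. The semipositive form $\w$ has type $(\eta_a+(8g+4)b\lambda,\,f_a+bf_\nu)$. Now apply Lemma~\ref{convex}(i) and Proposition~\ref{chern-weil}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
Let $j$ be obtained from $f_a+bf_\nu$ by subtracting the linear function with the same values on the coordinate axes. It is admissible, and by (\ref{translate})
\begin{equation}
\label{jump}
\sum_k[\w^k]/k!=e^{[\w]}\,\sS(j).
\end{equation}
Among graphs with at most two edges, $j$ can be nonzero only on those in the statement. On these, the definition of $f_a$ and (\ref{cinkir}) give
$$
j=J\,\frac{\ell_1\ell_2}{\ell_1+\ell_2},\qquad J=\frac{|d_v|^2}2+4b\,g_vg_{v'} .
$$
Then $-\chi$ is the indicator function of $\{\sqrt{m_1}+\sqrt{m_2}<\sqrt J\}$, which has area $J^2/6$.
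\end{proof}

\section{Proof of Theorem~\ref{all}}

We begin with the formula. Let $\zeta$ be the Chern form of $\O(1)$ on the bundle of quotient lines of $\E$, for the metric induced by the Hodge metric. It is semipositive, because $\E$ is Griffiths semipositive. It has type $(c_1(\O(1)),0)$, because the Hodge metric and its inverse grow at most polynomially in $|\ell|$.

Take a fiber power of this projective bundle over $\Mbar_{g,n+r}$. Let $\zeta_i$ be the pullback of $\zeta$ from the $i$th factor, and $z_i$ that of $c_1(\O(1))$. The class $\sS(f_a)$ commutes with smooth pullback. So, for $t_i\ge0$, Proposition~\ref{chern-weil} gives
$$
\Big[\exp\Big(\phi_a+\sum t_i\zeta_i\Big)\Big]=\exp\Big(\sum t_iz_i\Big)\cdot[\exp\phi_a].
$$
Compare coefficients of the $t_i$ and integrate over the projective fibers. The fiber integrals of the powers of $\zeta$ are the Segre forms of the Hodge metric \cite{mourougane}, and these generate the algebra of Chern forms. So $c\wedge\phi_a^k$ extends, with class $c(\E)\cdot[\phi_a^k]$. By Fubini's theorem, its direct image on $\Mbar_{g,n}$ is the current of the integrable form $c\wedge\pi_\ast\phi_a^k$. This proves the formula. The class is tautological by Theorem~\ref{main}, since the tautological rings contain the Chern classes of $\E$ and are closed under $\pi_\ast$.

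Now let $\alpha$ be a closed invariant form on $\cD$. The space $\cD$ is the product of the Siegel space and $V$. Its complex of invariant forms is the relative Lie algebra complex
$$
C^\bullet\big(\mathfrak{sp}_g,U(g);\Lambda^\bullet V^\ast\big).
$$
By Wigner's lemma \cite[I.4]{bw}, each nontrivial irreducible summand of $\Lambda^\bullet V^\ast$ contributes an acyclic complex. The invariant forms on the Siegel space are the polynomials in the Chern forms of $\E$. Therefore
$$
\alpha=\sum_i c_i\wedge\alpha_i+d\beta,
$$
where the $c_i$ are such polynomials, $\alpha_i\in(\Lambda^\bullet V^\ast)^{Sp_g}$, and $\beta$ is invariant. A sum of forms $\phi_a$ is again such a form, with a larger $s$. So, by Lemma~\ref{graphs} and polarization, each $\mu^\ast\alpha_i$ is a linear combination of forms $\pi_\ast\phi_a^k$.

It remains to show that the current of $d\mu^\ast\beta$ is exact. The sum of the Siegel metric and the Hodge metric on $V$ is an invariant Riemannian metric on $\cD$. With respect to it, $\beta$ and $d\beta$ are bounded. By Griffiths transversality, the flat derivative of a normal function takes $(1,0)$-vectors into the Hodge component of type $(-1,0)$. On this component the Hodge metric is given by the polarization. So the pullback of the Riemannian metric is dominated by a multiple of the semipositive form
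$$
c_1(\E,\|\cdot\|_{\rm Hodge})+2\phi_{L/H}+\phi_{11}+\dots+\phi_{nn}.
$$
Its first term has type $(\lambda,0)$, and the others have types by Propositions \ref{abel} and~\ref{ceresa}. The last assertion of Proposition~\ref{chern-weil}, applied to $\mu^\ast\beta$, completes the proof.

\section{Proof of Theorem~\ref{pixton}}
\label{proof_pixton}

Fix a stable graph $\G$ with first Betti number $h$, and write $d=(d_v)$. Let $W_r$ be the set of $w\in\{0,\dots,r-1\}^E$ with $\partial w\equiv d\bmod r$. For a polynomial $Q$, the average $r^{-h}\sum_{w\in W_r}Q(w)$ is a polynomial in $r$ for large $r$. Denote its constant term by $\I_d(Q)$. Pixton's class \cite{jppz} is
$$
\sP(a)=e^{\eta_a}\sum_\G\frac1{|\Aut\G|}\,\xi_{\G\ast}\,
\I_d\Big(\prod_e\frac{1-\exp(w_e^2\Psi_e/2)}{\Psi_e}\Big).
$$
It is usually written with $-w_e(r-w_e)$ in place of $w_e^2$, which does not change the constant term.

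For a spanning tree $T$, let $w^T$ be the flow supported on $T$. For $e\notin T$, let $\gamma_{e,T}$ be the cycle in $T\cup\{e\}$ with coefficient $1$ on $e$, and put $z_{e,T}=\bil z{\gamma_{e,T}}$.

\begin{lemma}[Zagier; see {\cite[Theorem 3]{pixton}}]
\label{zagier}
As power series in $z\in\C^E$,
$$
\I_d\big(e^{\bil zw}\big)=\sum_Te^{\bil z{w^T}}\prod_{e\notin T}\frac{z_e}{e^{z_{e,T}}-1}.
$$
\end{lemma}

\begin{proof}
Choose generic rational $\e_e\in(0,1)$. Then $W_r$ is the set of lattice points of the simple polytopes cut out of $\prod_e[-\e_e,r-\e_e]$ by the condition $\partial w\in d+r\Z^{V(\G)}$. Their vertices are indexed by a spanning tree $T$ and the set $J\subseteq E-T$ of coordinates at the upper bound. The lattice points of the tangent cone are
$$
w^T+r(u_T+\mathbf 1_J)+\sum_{e\notin T}n_e\gamma_{e,T},\qquad
n_e<0\text{ for }e\in J,\quad n_e\ge0\text{ for }e\notin J.
$$
Here $u_T\in\{0,1\}^T$ is independent of $J$, and of $r$ when $r$ is large. Brion's theorem \cite{barvinok}, after summing over $J$, gives
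$$
\sum_{w\in W_r}e^{\bil zw}=\sum_Te^{\bil z{w^T+ru_T}}\prod_{e\notin T}\frac{e^{rz_e}-1}{e^{z_{e,T}}-1}.
$$
Divide by $r^h$ and set $r=0$.
\end{proof}

Replace $(d,z)$ by $(Nd,z/N)$ in the lemma. We see that $\I(Q)=\lim N^{-j}\I_{Nd}(Q)$ exists for $Q$ homogeneous of degree $j$, and that
$$
Z(z):=\I\big(e^{\bil zw}\big)=\sum_Te^{\bil z{w^T}}\prod_{e\notin T}\frac{z_e}{z_{e,T}} .
$$
The homogeneous components of the right hand side are limits of polynomials of fixed degree. So they are polynomials, and they have rational coefficients. Thus $Z$ is holomorphic at $0$. Its only possible poles are hyperplanes through $0$, so it is entire. Being an exponential polynomial divided by a polynomial, it has exponential type.

We claim that, as power series in $y$,
\begin{equation}
\label{claim}
\Lambda_{f_a}(y)=\I\Big(\prod_ee^{-y_ew_e^2/2}\Big).
\end{equation}
Granting this, take the terms divisible by $\prod y_e$, divide by $\prod y_e$, and put $y_e=-\Psi_e$. By Lemma~\ref{convex}(i), the contribution of $\G$ to Theorem~\ref{main} equals its contribution to $\sum_k\lim N^{-2k}\sP^k(Na)$. So it remains to prove (\ref{claim}).

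Put $m_e=c_e^2/2$ with $c_e>0$. Then $m\in P$ exactly when the polytope of flows with $|w_e|\le c_e$ is nonempty. For generic $c$ this polytope is empty or simple. Choose $t\in\R^E$ with all $t_{e,T}\ne0$, and let $\e_{e,T}$ be the sign of $t_{e,T}$. If the polytope is nonempty, $\bil tw$ attains its maximum at exactly one vertex. At a vertex we have $w_e=\pm c_e$ off some spanning tree $T$, and the vertex is the maximum exactly when the signs are the $\e_{e,T}$. Hence, almost everywhere,
$$
\mathbf 1_P(m)=\sum_T\prod_{e\in T}\mathbf 1\big\{|w^T_e(c)|\le c_e\big\},\qquad
w^T(c)=w^T+\sum_{e\notin T}\e_{e,T}\,c_e\gamma_{e,T}.
$$
Integrating over the $c_e$ with $e\in T$, we obtain, for $y_e>0$,
\begin{equation}
\label{trees}
\Lambda_{f_a}(y)=\sum_T\int_{\R_+^{E-T}}\ \prod_{e\notin T}y_ec_e\prod_{e\in E}e^{-y_ew_e^T(c)^2/2}\,dc .
\end{equation}

Consider the Gaussian integral
$$
\mathcal G(F)=\int_{\operatorname{Re}z=-t}F(z)\prod_e\frac{e^{z_e^2/2y_e}\,dz_e}{i\sqrt{2\pi y_e}} .
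$$
It satisfies $\mathcal G(e^{\bil zw})=\prod_ee^{-y_ew_e^2/2}$. Differentiating in $w$, we find that the integrand in (\ref{trees}) is
$$
\mathcal G\Big(e^{\bil z{w^T(c)}}\prod_{e\notin T}(-\e_{e,T}z_e)\Big).
$$
On the contour, $\operatorname{Re}(\e_{e,T}z_{e,T})=-|t_{e,T}|<0$. So we may integrate over $c$ first, and we get $\Lambda_{f_a}(y)=\mathcal G(Z)$. Since $Z$ has exponential type, its Taylor series may be integrated term by term. The result is (\ref{claim}).

\section{Proof of Theorem~\ref{chow}}

If $n=0$ then $a=0$, so suppose that $n\ge1$. Consider the vector space of pairs $v=(\eta,f)$, where $\eta\in\CH^1(\Mbar_{g,n})$ and $f$ is a difference of admissible functions. If $f$ is piecewise linear and rational, $v$ gives the divisor class $\eta-D_f$ on a toroidal modification.

There are symmetric multilinear products $\langle v_1\cdots v_k\rangle$, with values in the finite dimensional tautological Chow ring, such that $e^\eta\sS(f)=\sum\langle v^k\rangle/k!$ for admissible $f$. Indeed, for rational piecewise linear functions they are pushforwards of intersection products, by Proposition~\ref{segre}. Multilinearity passes to the limit by Lemma~\ref{convex}.

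Say that $v_N\to v$ {\it tamely} if the classes converge, and the functions converge pointwise with bounded Lipschitz constants. The products are continuous under tame convergence of pairs with concave functions. This follows from Lemma~\ref{convex}(ii), since adding a fixed multiple of $|\ell|$ makes such functions admissible.

The pair $v_a=(\eta_a,f_a)$ is quadratic in $a$. So it suffices to prove that
\begin{equation}
\label{vanish}
\langle v_a^{g+1}B\rangle=0
\end{equation}
when $a$ is scalar and integral and $B$ is a product of pairs with admissible functions. By continuity, we may take these functions to be rational and piecewise linear.

Let $\Jbar$ be the compactified jacobian of a small nondegenerate stability condition \cite{kp,hmpps}. It is a smooth stack, projective over $\Mbar_{g,n}$. It carries a universal quasi-stable curve with a line bundle $\L$ of degree zero. For an integral scalar weight $a'$, put $\Theta_{a'}=-\frac12\pi_\ast\big(c_1(\L\otimes\L_{a'})^2\big)$. We use three known facts.

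\begin{enumerate}
\item[(a)] The classes $\Theta_{a'}$ span the rational Picard group of the universal jacobian over $\M_{g,n}$, modulo pullbacks from the base (\cite{fv}; see \cite[\S1.2]{bmp}).
\item[(b)] The universal double ramification relation in codimension $g+1$ \cite{bhpss} has the form $\Theta_0^{g+1}=\sum_{j=1}^{g+1}Q_j\Theta_0^{g+1-j}$ on $\Jbar$, where $Q_j$ is the class of a piecewise polynomial of degree $j$. On a suitable smooth projective toroidal modification $\widetilde\J\to\Jbar$, each $Q_j$ is a homogeneous polynomial of degree $j$ in boundary divisors \cite[\S5]{mps}.
\item[(c)] The section $F_{Na}$ extends to a logarithmic morphism from a toroidal modification of $\Mbar_{g,n}$ to $\Jbar$ \cite{hmpps}, and hence, after further modification, to $\widetilde\J$. Up to a line bundle from the base, the pullback of $\L$ is the twist of $\L_{Na}$ by a function $\varphi$ with integer slopes on the quasi-stable metric graphs.
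\end{enumerate}

Let $\tau_N$ be the map of cone complexes induced by $F_{Na}$. It subdivides certain edges of $\G$ once, and so preserves the total length. We claim that its slopes are $O(N)$. The slopes of $\varphi$ form a chain without directed cycles whose boundary is $O(N)$, so they are $O(N)$. By stability, removing the subdivided edges does not disconnect $\G$. So each subdivided edge lies on a cycle containing no other. The slopes of $\varphi$ on its two parts differ by one. The vanishing of the integral of $d\varphi$ around the cycle then expresses the length of either part as a linear form in $\ell$ with coefficients $O(N)$. This proves the claim.

It follows that $N^{-2}F_{Na}^\ast A\to0$ tamely for each boundary divisor $A$ of $\widetilde\J$. The same is clear for divisors pulled back from $\Mbar_{g,n}$. Next, let $\varepsilon_{a'}$ be the function on the cones of $\Jbar$ defined like $f_a$, using the quasi-stable graph and the multidegree of $\L\otimes\L_{a'}$. It is homogeneous and Lipschitz. We have
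$$
F_{Na}^\ast\Theta_{a'}=\big(\eta_{Na+a'},\ f_{Na+a'}-\varepsilon_{a'}\circ\tau_N\big).
$$
To see this, let $\Delta$ be the Laplacian of the metric graph. Twisting by $\varphi$ changes a multidegree $\delta$ to $\delta-\Delta\varphi$. It adds $2\bil\varphi\delta-\bil\varphi{\Delta\varphi}$ to the self-intersection of the line bundle, and subtracts the same amount from the minimal energy $\bil\delta{\Delta^{-1}\delta}$. This proves the formula, and hence $N^{-2}F_{Na}^\ast\Theta_{a'}\to v_a$ tamely.

By (a), every divisor class $A$ on $\widetilde\J$ is a rational linear combination of the classes just considered. With such an expression fixed, $N^{-2}F_{Na}^\ast A\to c(A)v_a$ tamely, where $A$ restricts to $c(A)$ times the polarization on a smooth jacobian. If $A$ is ample relative to $\Mbar_{g,n}$, then $F_{Na}^\ast A$ is relatively nef, so its function is concave. Every divisor is a difference of relatively ample ones. Therefore
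$$
N^{-2g-2}\,\langle F_{Na}^\ast A_0\cdots F_{Na}^\ast A_g\,B\rangle
\longrightarrow c(A_0)\cdots c(A_g)\,\langle v_a^{g+1}B\rangle
$$
for all divisors $A_0,\dots,A_g$. Apply this to the relation in (b). Since $c(\Theta_0)=1$ and $c$ vanishes on boundary divisors, we obtain (\ref{vanish}).

\section{Remarks on Genus One}

When $g=1$ we have $\phi_a^{s+1}=0$, which gives two checks on the constants.

On $\Mbar_{1,2}$ take $a=(0,1,-1)$. Then $[\phi_a]=(\psi_1+\psi_2)/2$, whose square has degree $1/24$. One graph occurs in Corollary~\ref{square}. It has $|d_v|=1$ and two automorphisms, so it contributes $-\frac13\cdot\frac14\cdot\frac12=-\frac1{24}$. This is the kind of correction found in \cite{bkk}.

On $\Mbar_{1,3}$ take $s=2$ and $a_0=0$, and let $a_1,a_2,a_3$ be the sides of an equilateral triangle with $|a_i|^2=2$. In the top degree part of (\ref{jump}), the term $[\phi_a]^3/6$ equals $5/24$. The three graphs that are cycles of length two contribute $-7/20$ in total. For the cycle of length three, $P$ is the set of $m$ for which the disks of radii $\sqrt{m_e}$, centered at the vertices of a unit equilateral triangle, have a common point. The set where they meet in pairs but have no common point has volume $1/48$. Inclusion and exclusion then gives
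$$
\int\chi\,dm=\frac15-\frac3{80}-\frac1{48}=\frac{17}{120}.
$$
The three contributions add up to zero, as they must.

\end{document}
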